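\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\mut}{Mut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\hy}{\widehat{y}}

\begin{document}

\title{On maximal green sequences up to mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which mutation classes contain a quiver with a maximal green
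sequence. For an arbitrary quiver $Q$, let $Q^+$ be obtained by adding a
source with two arrows to every vertex. We determine all maximal green
sequences of all quivers mutation-equivalent to $Q^+$ in terms of those of
the single quiver $Q$. In particular, the mutation class of $Q^+$ contains a
quiver with a maximal green sequence if and only if $Q$ itself has one. Thus
a green-to-red sequence does not yield a maximal green sequence even after
mutation. For every $r\geq 1$ we give a Banff quiver with four vertices in
whose mutation class every green-to-red sequence has at least $r$ red steps.
The main tool is a structure theorem: if the arrow multiplicities at a vertex
have a common divisor greater than one, then the cluster variables occurring
at that vertex form a tree.
\end{abstract}

\maketitle

\section{Introduction}

A maximal green sequence, as defined by Keller \cite{Keller11}, is a sequence
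of mutations at green vertices of a framed quiver after which all vertices
are red. It factors the refined Donaldson--Thomas invariant of the quiver
into finitely many quantum dilogarithms. The survey \cite{Keller19} describes
this and other applications. No criterion for the existence of such a
sequence is known. One difficulty is that existence is not preserved by
mutation, as Muller showed in \cite{Muller}.

A cluster algebra depends only on the mutation class $\mut(Q)$ of its quiver
$Q$. Two properties of the class have therefore been used in place of the
original one:
\begin{itemize}
\item[(M)] some quiver in $\mut(Q)$ has a maximal green sequence;
\item[(G)] some, and hence every, quiver in $\mut(Q)$ has a green-to-red
sequence, in which mutations at red vertices are also allowed.
\end{itemize}
Clearly (M) implies (G). Property (G) holds for all Banff quivers and for the
class $\mathcal{P}$ of Kontsevich and Soibelman \cite{BM}. Property (M) has
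been established family by family: for mutation-finite quivers apart from an
explicit list \cite{Mills}, for minimal mutation-infinite quivers with at
least four vertices \cite{LM}, and for quivers of CGL extensions
\cite{Yakimov}. Fu and Geng \cite{FG} proved it for the quivers of every
weighted projective line. They also showed that in wild type some quivers of
the class have no maximal green sequence, so that the freedom to mutate is
really needed. These results raise two questions. Is (M) equivalent to (G)?
Is (M) at least easier to recognize than the existence of a maximal green
sequence for a given quiver?

We answer both questions in the negative. For any quiver $Q$, let $Q^+$ be
obtained from $Q$ by adding a vertex $v$ and two arrows from $v$ to each old
vertex. Our main result (Theorem \ref{t:main}) says that, up to rotation and
isomorphism, every maximal green sequence of every quiver in $\mut(Q^+)$
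consists of the mutation at $v$ followed by a maximal green sequence of $Q$.
Moreover, the least number of red steps in a green-to-red sequence, taken
over the whole class $\mut(Q^+)$, equals the least number for $Q$ alone.
Hence every quiver that has a green-to-red sequence but no maximal green
sequence gives a class with (G) and without (M). The unavoidable number of
red steps is unbounded already for Banff quivers with four vertices. Such
classes arise from every wild weighted projective line, and from no domestic
or tubular one (Corollary \ref{c:wild}).

The proof has to control an infinite mutation class with no assumption on
$Q$. We do this by showing that the cluster variables at $v$, joined when
they are exchanged by a mutation, form a tree (Theorem \ref{t:tree}). The
argument is modelled on Liouville's inequality in Diophantine approximation:
two distinct rational functions that agree to high order along a divisor
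cannot both have small degree. The twist automorphism acts on the tree, and
the usual argument with the axis of a tree automorphism (cf.\ \cite{Serre})
then locates all green-to-red sequences.

The closest earlier work concerns quivers all of whose multiplicities are
large. Warkentin \cite{Warkentin} found trees inside exchange graphs by means
of forks. Fomin and Neville \cite{FN} and Ervin and Neville \cite{EN}
constructed long mutation cycles through triangular extensions, and Neville
\cite{Neville} gave obstructions to mutation-acyclicity. If no quiver in a
class has a simple arrow, then (M) amounts to mutation-acyclicity by
\cite{BHIT}. Particular classes with (G) and without (M) can therefore be
assembled from those papers, although we have not seen this consequence
stated. That argument does not apply once simple arrows occur, as they do for
weighted projective lines. Our theorem holds for every $Q$. It reduces the
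existence problem for single quivers to the one for classes, but it does not
settle whether either problem is decidable.

Section \ref{s:prelim} collects the facts on green-to-red sequences and
cluster variables that we need. The tree is constructed in Section
\ref{s:tree}. Section \ref{s:main} contains the main result and its
consequences.

\subsection*{Conventions}
Quivers are finite and have no loops or $2$-cycles. We write $b_{ij}$ for the
number of arrows $j\to i$ minus the number of arrows $i\to j$. Sums and
products indexed by arrows count multiple arrows with multiplicity. If $v$ is
a vertex of $R$, then $R\setminus v$ is the full subquiver on the other
vertices.

\section{Preliminaries}\label{s:prelim}

Throughout this section, $R$ is a quiver with vertices $1,\dots,n$.

\subsection{Green-to-red sequences}
The \emph{framed quiver} $\widehat R$ has an additional frozen vertex $j^*$
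and an arrow $j\to j^*$ for each vertex $j$. In a quiver obtained from
$\widehat R$ by mutations, the \emph{$c$-vector} of a mutable vertex $k$ is
$(b_{j^*k})_{j}\in\Z^n$. It is nonzero, and its entries are all nonnegative
or all nonpositive \cite{DWZ}. The vertex is \emph{green} in the first case
and \emph{red} in the second. A mutation at a red vertex is a \emph{red
step}.

\begin{definition}
A \emph{green-to-red sequence} of $R$ is a sequence of mutations of
$\widehat R$ after which all mutable vertices are red. It is a \emph{maximal
green sequence} if it has no red step. Let $\rho(R)$ be the least number of
red steps in a green-to-red sequence of $R$, with $\rho(R)=\infty$ if there
is no such sequence, and put
\[
\rb(R)=\min\{\rho(R')\mid R'\in\mut(R)\}.
\]
\end{definition}

Thus (M) means $\rb=0$, and (G) means $\rb<\infty$.

\subsection{Cluster variables}
Attach an indeterminate $x_j$ to $j$ and an indeterminate $y_j$ to $j^*$, and
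consider the cluster algebra with principal coefficients defined by
$\widehat R$. It is contained in the factorial ring
\[
L=\Q[x_1^{\pm1},\dots,x_n^{\pm1},y_1,\dots,y_n].
\]
Seeds are taken up to relabelling. A seed is determined by its cluster
\cite{GSV}, and we identify the vertices of its quiver with its variables.
The cluster complex and the exchange graph do not depend on the coefficients
\cite{CKLP}. We may therefore move the principal coefficients to any seed, or
omit them.

For a seed $t$ and a cluster variable $z$ of $t$, set
\[
M^+(t,z)=\prod_{z\to u}u,\qquad M^-(t,z)=\prod_{u\to z}u,\qquad
\hy(t,z)=\frac{M^+(t,z)}{M^-(t,z)},
\]
where $u$ may be frozen. Mutation at $z$ replaces $z$ by the variable $z'$
with
\begin{equation}\label{e:exchange}
zz'=M^+(t,z)+M^-(t,z).
\end{equation}
If $t'$ is the mutation of $t$ at $w\neq z$ and $b=b_{wz}$ in $t$, then
\cite[Proposition 3.9]{FZ4} gives
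\begin{equation}\label{e:yhat}
\hy(t',z)=\hy(t,z)\,\hy(t,w)^{\max(b,0)}\,\bigl(1+\hy(t,w)\bigr)^{-b}.
\end{equation}
Write $\hy_j=\hy(t_0,x_j)$ for the initial seed $t_0$. Every cluster variable
has the form $x^{g}F(\hy_1,\dots,\hy_n)$, where $g\in\Z^n$ is its
\emph{$g$-vector} and $F$ is its \emph{$F$-polynomial}
\cite[Corollary 6.3]{FZ4}. We use the following known results.

\begin{theorem}\label{t:facts}
\begin{enumerate}
\item \cite{DWZ,LS} Each $F$-polynomial has constant term $1$ and nonnegative
integer coefficients. A cluster variable is determined by its $g$-vector.
\item \cite{CKQ} The $F$-polynomials of the non-initial cluster variables are
irreducible and pairwise distinct.
\item \cite{CaoLi2} The seeds containing a given set of cluster variables
form a connected subgraph of the exchange graph.
\item \cite{GHKK,NZ} The cones spanned by the $g$-vectors of the seeds are the
maximal cones of a simplicial fan in $\R^n$, the \emph{$g$-fan} of $R$, which
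realizes the cluster complex. The $c$-vectors of a seed form the basis dual
to its $g$-vectors.
\item \cite{CaoLi2} Let $Q$ be a full subquiver of $R$ with vertex set $I$.
The coordinate projection $\R^n\to\R^I$ maps each cone of the $g$-fan of $R$
into a cone of the $g$-fan of $Q$.
\end{enumerate}
\end{theorem}

Statement (5) is the enough $g$-pairs property. The substitution
$y_j\mapsto\hy_j$ is an automorphism of $L$. So (1) and (2) show that the
non-initial cluster variables together with $y_1,\dots,y_n$ are
\emph{pairwise non-associate primes of $L$}. The initial cluster variables
are units.

The next lemma is essentially known (cf.\ \cite{CKQ}). We include the short
proof.

\begin{lemma}\label{l:pair}
Let $s$ and $t$ be seeds containing $z$, and suppose that mutation at $z$
gives the same variable $z'$ in both. Then $t$ is obtained from $s$ by
mutations at vertices that are different from $z$ and not adjacent to $z$. In
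particular, $z$ has the same $c$-vector in $s$ and in $t$, for any choice of
the initial seed.
\end{lemma}

\begin{proof}
Take $s$ as the initial seed. Then $zz'$ is the sum of the two monomials
$M^\pm(s,z)$. It is also the sum of $M^+(t,z)$ and $M^-(t,z)$, which are
nonzero and have nonnegative integer coefficients. Hence
\[
\{M^+(t,z),M^-(t,z)\}=\{M^+(s,z),M^-(s,z)\}.
\]
No non-initial cluster variable divides a monomial in $L$. So only initial
and frozen variables occur in $M^\pm(t,z)$, and every neighbour of $z$ in $s$
belongs to $t$. By Theorem \ref{t:facts}(3), the two seeds are joined by
mutations that keep $z$ and these neighbours. By induction, each of these
mutations is at a vertex not adjacent to $z$. It therefore changes no arrow
at $z$, whatever the frozen vertices are.
\end{proof}

\subsection{Full subquivers}
Muller proved that full subquivers inherit green-to-red sequences and maximal
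green sequences \cite{Muller}. His projection argument also counts red steps.

\begin{lemma}\label{l:sub}
If $Q$ is a full subquiver of $R$, then $\rho(Q)\leq\rho(R)$.
\end{lemma}

\begin{proof}
Let $I$ be the vertex set of $Q$ and $\pi:\R^n\to\R^I$ the projection. A
green-to-red sequence of $R$ is a sequence $K_0,\dots,K_m$ of adjacent
maximal cones leading from the positive to the negative orthant. Each
$\pi(K_i)$ is full-dimensional, so it lies in a unique maximal cone $K'_i$ of
the $g$-fan of $Q$. The cones $K'_0$ and $K'_m$ are the positive and the
negative orthant.

Suppose that $K'_{i}\neq K'_{i+1}$. Let $c$ be the $c$-vector of the mutated
vertex, that is, the inner normal of $K_i$ along the facet
$E=K_i\cap K_{i+1}$. Since $\pi(E)\subseteq K'_i\cap K'_{i+1}$, we have
$\pi(c^\perp)\neq\R^I$. Hence $c$ is supported on $I$, and $\pi(E)$ spans the
hyperplane of $\R^I$ orthogonal to $c$. Thus $K'_i$ and $K'_{i+1}$ share a
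facet, along which $c$ is an inner normal of $K'_i$. So they differ by a
mutation of the same colour. Deleting repetitions from $K'_0,\dots,K'_m$
gives a green-to-red sequence of $Q$ with at most as many red steps.
\end{proof}

\subsection{The twist}
Let $(k_1,\dots,k_m)$ be a green-to-red sequence of $R$. By
\cite[Proposition 2.10]{BDP}, there is a permutation $\nu$ such that $\nu(j)$
has $c$-vector $-e_j$ at the end of the sequence, and $\nu$ is an isomorphism
from $R$ to the final quiver.

\begin{lemma}[Rotation Lemma \cite{BHIT}]\label{l:rotation}
The sequence $(k_2,\dots,k_m,\nu(k_1))$ is a green-to-red sequence of
$\mu_{k_1}(R)$. It has the same permutation and the same number of red steps
as $(k_1,\dots,k_m)$.
\end{lemma}

We call this sequence, and those obtained by repeating the operation, the
\emph{rotations} of $(k_1,\dots,k_m)$.

Assume now that $\rho(R)<\infty$. The isomorphism $\nu$ defines an
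automorphism $\sigma$ of the coefficient-free cluster algebra, the
\emph{twist} (cf.\ \cite[Section 3.2]{Keller19}). It permutes the seeds,
preserves their quivers and commutes with mutation. The variable $\sigma x_j$
is the one with $g$-vector $-e_j$, so $\sigma$ does not depend on the
sequence. Applying Lemma \ref{l:rotation} to $(k,k,k_1,\dots,k_m)$ shows that
the seed $\mu_k(t_0)$ defines the same automorphism. Hence, for every seed
$t$:
\begin{itemize}
\item if $z\in t$, then $\sigma z$ is the variable whose $g$-vector with
respect to $t$ is $-e_z$;
\item the green-to-red sequences of the quiver of $t$ are the paths from $t$
to $\sigma t$ in the exchange graph.
\end{itemize}
One rotation replaces a path $s_0,\dots,s_m=\sigma s_0$ by
$s_1,\dots,s_m,\sigma s_1$. After $m$ rotations we obtain the image of the
original path under $\sigma$, which is an isomorphic green-to-red sequence.

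\begin{lemma}\label{l:source}
Let $\rho(R)<\infty$, and let $z$ be a cluster variable of a seed $t$.
Mutation of $t$ at $z$ produces $\sigma z$ if and only if $z$ is a source of
the mutable part of the quiver of $t$.
\end{lemma}

\begin{proof}
With respect to $t$, the new variable has $g$-vector
$-e_z+\sum_{u\to z}e_u$.
\end{proof}

\section{The tree of a divisible vertex}\label{s:tree}

\subsection{Divisible vertices}
\begin{definition}
A vertex $v$ of a quiver $R$ is \emph{divisible} if there is an integer
$N\geq2$ that divides $b_{vj}$ for every vertex $j$ of $R$.
\end{definition}

In this section we fix $R$, $v$ and $N$ as in the definition. Nothing is
assumed about $R\setminus v$. By the mutation rule, $N$ divides the
multiplicities at $v$ in every quiver of $\mut(R)$.

Grade $L$ by $\Z/N\Z$, giving $x_v$ weight $1$ and all the other $x_j$ and
all $y_j$ weight $0$. We claim that, after any sequence of mutations, the
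variable at $v$ is homogeneous of weight $\pm1$ and the other variables are
homogeneous of weight $0$. Indeed, if this holds in one seed, then both
monomials in each exchange relation \eqref{e:exchange} of that seed have
weight $0$, so it holds in the adjacent seeds.

We say that a cluster variable has \emph{type $v$} if its weight is nonzero.
Equivalently, $N$ does not divide the $v$-th entry of its $g$-vector. Every
seed contains exactly one variable of type $v$.

\begin{definition}
The graph $\ct_v$ has the cluster variables of type $v$ as vertices. Two of
them are joined by a single edge if some mutation exchanges one for the
other.
\end{definition}

A path in the exchange graph induces a walk in $\ct_v$, with one step for
each mutation at $v$. In particular, $\ct_v$ is connected. A vertex of
$\ct_v$ may have infinitely many neighbours.

\subsection{A convexity inequality}
For $0\neq f\in L$, let $\deg f$ be the total degree of $f$ in
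$y_1,\dots,y_n$. It is nonnegative and additive on products. A cluster
variable has degree $0$ if and only if it is initial.

\begin{lemma}\label{l:liouville}
If $z'$ and $z''$ are distinct neighbours of $z$ in $\ct_v$, then
\[
\deg z'+\deg z''\geq (N^2-2)\deg z.
\]
\end{lemma}

\begin{proof}
We may assume that $z$ is not initial, so that it is a prime of $L$. Let $O$
be the localization of $L$ at this prime. Choose seeds $s$ and $t$ containing
$z$ whose mutations at $z$ produce $z'$ and $z''$ respectively. Abbreviate
$M^\pm_s=M^\pm(s,z)$ and $M^\pm_t=M^\pm(t,z)$.

\smallskip
\noindent\textbf{Step 1:} \emph{There is an element $h\in 1+z^NO$ such that}
\begin{equation}\label{e:root}
h^N=\frac{\hy(t,z)}{\hy(s,z)}=\frac{M^+_tM^-_s}{M^-_tM^+_s}.
\end{equation}

By Theorem \ref{t:facts}(3), the seeds $s$ and $t$ are joined by mutations
that keep $z$. The set $1+z^NO$ is a multiplicative group, so it suffices to
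treat the case where $t$ is the mutation of $s$ at a variable $w\neq z$. Put
$b=b_{wz}$ in $s$. If $b=0$, then $h=1$ works by \eqref{e:yhat}. Otherwise
\eqref{e:yhat} can be written as
\[
\frac{\hy(t,z)}{\hy(s,z)}=
\begin{cases}
(1+\hy(s,w))^{-b}&\text{if } b<0,\\
(1+\hy(s,w)^{-1})^{-b}&\text{if } b>0.
\end{cases}
\]
The exponent of $z$ in $\hy(s,w)$ is $-b$. In both cases the quotient is
therefore $(1+z^{|b|}u)^{-b}$, where $u$ is a Laurent monomial in the other
variables of $s$, including the frozen ones. These variables are units of
$O$. As $b$ is a nonzero multiple of $N$, we can take
$h=(1+z^{|b|}u)^{-b/N}$.

\smallskip
\noindent\textbf{Step 2:} \emph{We have $h\neq1$.}

Suppose that $h=1$, so that $M^+_s/M^-_s=M^+_t/M^-_t$. Both fractions are in
lowest terms in $L$, because their numerators and denominators are products
of disjoint sets of variables. Hence $M^\pm_t=\varepsilon M^\pm_s$ for a unit
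$\varepsilon$ of $L$, and $z''=\varepsilon z'$ by \eqref{e:exchange}. Two
associate cluster variables are equal or both initial, and $x_v$ is the only
initial variable of type $v$. Thus $z'=z''$, contrary to the assumption.

\smallskip
\noindent\textbf{Step 3:} \emph{Comparison of degrees.}

Write $h=p/q$ with $p,q\in L$ coprime. By Steps 1 and 2, the element
$p-q=q(h-1)$ is nonzero and lies in $z^NO\cap L=z^NL$. Therefore
\[
\max(\deg p,\deg q)\geq N\deg z.
\]
By \eqref{e:root}, $p^N$ divides $M^+_tM^-_s$ and $q^N$ divides $M^-_tM^+_s$.
There is no cancellation in \eqref{e:exchange}, by Theorem \ref{t:facts}(1).
So $\deg M^\pm_s\leq\deg z+\deg z'$ and $\deg M^\pm_t\leq\deg z+\deg z''$.
Altogether,
\[
N^2\deg z\leq N\max(\deg p,\deg q)\leq 2\deg z+\deg z'+\deg z''. \qedhere
\]
\end{proof}

\begin{theorem}\label{t:tree}
For every divisible vertex $v$ of a quiver, the graph $\ct_v$ is a tree.
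\end{theorem}

\begin{proof}
Let $x_v=z_0,z_1,z_2,\dots$ be a walk in $\ct_v$ without backtracking, and
put $d_i=\deg z_i$. Then $d_0=0<d_1$. Since $N^2-2\geq2$, Lemma
\ref{l:liouville} gives $d_{i+1}-d_i\geq d_i-d_{i-1}$ for all $i\geq 1$. The
degrees thus increase strictly, and the walk repeats no vertex.

If $\ct_v$ contained a cycle, we could follow a shortest path from $x_v$ to
the cycle and then go once around it. This walk has no backtracking and
repeats a vertex. Hence the connected graph $\ct_v$ has no cycle.
\end{proof}

\subsection{The action of the twist}
Assume that $\rho(R)<\infty$. The variable $\sigma x_j$ has $g$-vector
$-e_j$, so it has type $v$ exactly when $j=v$. Since $\sigma$ commutes with
mutation, it preserves the set of variables of type $v$ and acts on $\ct_v$.

\begin{proposition}\label{p:axis}
Suppose that $\rho(R)<\infty$ and that the divisible vertex $v$ is a source
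of $R$. Let $t$ be any seed. Then every path from $t$ to $\sigma t$ contains
a mutation that replaces $\sigma^kx_v$ by $\sigma^{k+1}x_v$, for some
$k\in\Z$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:source}, the vertices $x_v$ and $\sigma x_v$ are adjacent in
$\ct_v$. So the orbit $\{\sigma^kx_v\mid k\in\Z\}$ is the vertex set of a
$\sigma$-invariant subtree $\mathcal{L}$.

Let $z$ be the variable of type $v$ in $t$, and let $\sigma^kx_v$ be the
vertex of $\mathcal{L}$ closest to $z$. Then $\sigma^{k+1}x_v$ is the vertex
of $\mathcal{L}$ closest to $\sigma z$. Deleting the edge between these two
vertices cuts $\ct_v$ into two components. One contains $z$ and
$\sigma^kx_v$, and the other contains $\sigma z$ and $\sigma^{k+1}x_v$. The
given path induces a walk from $z$ to $\sigma z$, which must cross this edge
in the stated direction.
\end{proof}

\section{Existence and non-existence in a mutation class}\label{s:main}

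We first treat an arbitrary quiver with a divisible vertex, and then a family
of quivers with three vertices. The main result follows from these two cases.
We start with the simplest instance of a triangular extension (cf.\
\cite{CaoLi1}).

\begin{lemma}\label{l:extension}
Let $v$ be a source of a quiver $R$. Then $\rho(R)\leq\rho(R\setminus v)$.
The maximal green sequences of $R$ that begin at $v$ are exactly the
sequences $(v,\bi)$, where $\bi$ is a maximal green sequence of
$R\setminus v$.
\end{lemma}

\begin{proof}
The vertex $v$ is a source of $\widehat R$, so mutation at $v$ only reverses
the arrows at $v$. Afterwards $v^*\to v$ is the only arrow at $v^*$, and this
remains true under mutations at vertices other than $v$. During such
mutations $v$ stays red, and the full subquiver obtained by deleting $v$ and
$v^*$ mutates as the framed quiver of $R\setminus v$.

Hence, for a sequence $\bi$ of vertices of $R\setminus v$, the sequence
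$(v,\bi)$ is green-to-red for $R$ if and only if $\bi$ is green-to-red for
$R\setminus v$, and the two have the same number of red steps. Finally, a
maximal green sequence that begins at $v$ cannot mutate at $v$ again, because
$v$ stays red.
\end{proof}

\begin{proposition}\label{p:divisible}
Let $v$ be a divisible vertex of a quiver $R$.
\begin{enumerate}
\item If $\rb(R)=0$, then $v$ is a source of some quiver in $\mut(R)$.
\item Suppose that $v$ is a source of $R$. Let $\mathcal{S}$ be the set of
quivers obtained from $R$ by mutations at vertices that are different from
$v$ and not adjacent to $v$. Then
\[
\rb(R)=\min\{\rho(R'\setminus v)\mid R'\in\mathcal{S}\}.
\]
Up to isomorphism, the maximal green sequences of the quivers in $\mut(R)$
are the rotations of the sequences $(v,\bi)$, where $\bi$ is a maximal green
sequence of $R'\setminus v$ for some $R'\in\mathcal{S}$.
\end{enumerate}
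\end{proposition}

\begin{proof}
(1) A maximal green sequence mutates at $v$ at least once, because
$\sigma z\neq z$ for every cluster variable $z$. By Lemma \ref{l:rotation} we
may assume that it begins at $v$. A maximal green sequence cannot begin at
the target of a multiple arrow (see \cite{Muller}, or \cite{BHIT}, where
arrows are drawn in the opposite direction). All arrows at $v$ are multiple,
so $v$ is a source.

(2) The vertex $v$ is a source of every $R'\in\mathcal{S}$. Lemmas
\ref{l:extension} and \ref{l:rotation} give the inequality $\leq$, and show
that the listed sequences are maximal green.

Conversely, take a green-to-red sequence with $r$ red steps of some quiver in
$\mut(R)$. Then the twist is defined, and the sequence is a path from a seed
$t$ to $\sigma t$. By Proposition \ref{p:axis}, one of its steps replaces
$\sigma^kx_v$ by $\sigma^{k+1}x_v$. Rotate the path until this step comes
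first, and then apply $\sigma^{-k}$. We obtain a green-to-red sequence with
$r$ red steps that starts at a seed $s$ and begins by replacing $x_v$ by
$\sigma x_v$.

By Lemma \ref{l:source}, the mutation of the initial seed at $x_v$ also
produces $\sigma x_v$. Lemma \ref{l:pair} now shows that the quiver $R'$ of
$s$ belongs to $\mathcal{S}$. By Lemma \ref{l:sub},
\[
\rho(R'\setminus v)\leq\rho(R')\leq r.
\]
This proves the formula. If $r=0$, then the rotated sequence has the form
$(v,\bi)$ by Lemma \ref{l:extension}. Further rotations lead back to an
isomorphic copy of the original sequence.
\end{proof}

Let $A$ be the acyclic quiver with vertices $1,2,3$ and two arrows $i\to j$
for each $i<j$. For $r\geq1$, let $A^{(r)}$ be the result of mutating $A$
along the alternating sequence $\bw=(2,1,2,1,\dots)$ of length $r$. By
induction, $A^{(r)}$ is an oriented triangle with multiplicities
\[
2,\qquad 4r-2,\qquad 4r+2.
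\]

\begin{proposition}\label{p:rank3}
We have $\rho(A^{(r)})=r$.
\end{proposition}

\begin{proof}
The sequence $(1,2,3)$ is a maximal green sequence of $A$ with trivial
permutation. Let $\overline{\bw}$ be $\bw$ read backwards. A mutation and its
inverse have opposite colours. So $(1,2,3,\bw,\overline{\bw})$ is a
green-to-red sequence of $A$ with exactly $r$ red steps. After $r+3$
rotations we obtain the green-to-red sequence
\[
\gamma=(\overline{\bw},1,2,3,\bw)
\]
of $A^{(r)}$, which also has $r$ red steps. No two consecutive entries of
$\gamma$ are equal, and all multiplicities in all quivers along $\gamma$ are
positive and even. In particular, all three vertices are divisible.

We claim that the walk induced by $\gamma$ in each tree $\ct_i$ has no
backtracking. Suppose that two successive mutations at $i$ replace $z'$ by
$z$ and then $z$ by $z'$. Let $s$ be the seed just after the first of them
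and $t$ the seed just before the second. Since $i$ is adjacent to both other
vertices, Lemma \ref{l:pair} gives $s=t$. But $t$ is obtained from $s$ by a
nonempty alternating sequence of mutations at two vertices joined by at least
two arrows. Such a sequence never returns to its first seed \cite{FZ1}. This
proves the claim.

Any green-to-red sequence of $A^{(r)}$ induces a walk in $\ct_i$ with the
same endpoints as the walk of $\gamma$. By Theorem \ref{t:tree} and the
claim, it crosses every edge used by $\gamma$, in the same direction, and
different steps of $\gamma$ use different edges. By Lemma \ref{l:pair}, the
colour of a mutation depends only on the oriented edge. Hence the sequence
has at least $r$ red steps.
\end{proof}

Recall that the \emph{Banff} quivers \cite{Muller13} form the smallest class
that contains the acyclic quivers, is closed under mutation, and contains $R$
whenever $R\setminus i$ and $R\setminus j$ are Banff for some arrow $i\to j$
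lying on no bi-infinite path. The class $\mathcal{P}$ is generated from the
quiver with one vertex by mutations and triangular extensions (cf.\
\cite{BM}).

\begin{theorem}\label{t:main}
Let $Q$ be any quiver, and let $Q^+$ be obtained from $Q$ by adding a vertex
$v$ and two arrows $v\to j$ for every vertex $j$ of $Q$.
\begin{enumerate}
\item We have $\rb(Q^+)=\rho(Q)$. In particular, $Q^+$ has a green-to-red
sequence if and only if $Q$ has one, and some quiver in $\mut(Q^+)$ has a
maximal green sequence if and only if $Q$ itself has one.
\item Up to isomorphism, the maximal green sequences of the quivers in
$\mut(Q^+)$ are the rotations of the sequences $(v,\bi)$, where $\bi$ is a
maximal green sequence of $Q$.
\item For every $r\geq1$, there is a Banff quiver $R$ with four vertices,
belonging to the class $\mathcal{P}$, such that $\rb(R)=r$.
\end{enumerate}
\end{theorem}

\begin{proof}
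The vertex $v$ is a divisible source of $Q^+$ and is adjacent to all other
vertices. So $\mathcal{S}=\{Q^+\}$ in Proposition \ref{p:divisible}(2), which
gives (1) and (2).

For (3), take $R=(A^{(r)})^+$. Then $\rb(R)=r$ by (1) and Proposition
\ref{p:rank3}. The quiver $R$ is a triangular extension of a single vertex
and a mutation-acyclic quiver, so it lies in $\mathcal{P}$. An arrow $v\to1$
lies on no bi-infinite path, the quiver $R\setminus v$ is mutation-acyclic,
and $R\setminus 1$ is acyclic. Hence $R$ is Banff.
\end{proof}

\begin{remark}
Four vertices is the least possible number in (3), since a quiver with at
most three vertices that has a green-to-red sequence is mutation-acyclic
\cite{Seven}. The cluster algebras in (3) are locally acyclic and equal to
their upper cluster algebras \cite{Muller13}, yet none of their seeds has a
maximal green sequence. By (1), any criterion or algorithm for (M), applied
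to $Q^+$, decides whether the given quiver $Q$ has a maximal green sequence.
\end{remark}

Finally, we determine which mutation classes give rise to such examples.

\begin{corollary}\label{c:wild}
Let $Q$ be a connected quiver with $\rb(Q)=0$. For every $Q'\in\mut(Q)$, the
quiver $(Q')^+$ has a green-to-red sequence. The following are equivalent:
\begin{enumerate}
\item for some $Q'\in\mut(Q)$, no quiver in $\mut((Q')^+)$ has a maximal
green sequence;
\item $Q$ is not of finite mutation type.
\end{enumerate}
If $Q$ is the quiver of a basic cluster-tilting object in the cluster
category of a weighted projective line $\mathbb{X}$, then these conditions
hold if and only if $\mathbb{X}$ is wild.
\end{corollary}

\begin{proof}
Every $Q'\in\mut(Q)$ has a green-to-red sequence, so the first assertion
follows from Theorem \ref{t:main}(1). By the same theorem, condition (1) says
that some $Q'\in\mut(Q)$ has no maximal green sequence.

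If $Q$ is of finite mutation type, then either all quivers in $\mut(Q)$ have
a maximal green sequence or none does \cite{Mills}. So (1) fails. Otherwise
$\mut(Q)$ contains a fork \cite[Theorem 3.2]{Warkentin}. A fork is not
acyclic and has at least two arrows between any two vertices. It thus
contains an oriented triangle with all multiplicities at least two, and has
no maximal green sequence by \cite{Muller}.

For a weighted projective line, \cite[Theorem 4.3]{FG} shows that $\rb(Q)=0$,
and that some quiver in $\mut(Q)$ has no maximal green sequence exactly when
$\mathbb{X}$ is wild.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDP} T.~Br\"ustle, G.~Dupont and M.~P\'erotin, \emph{On maximal
green sequences}, Int. Math. Res. Not. (2014), 4547--4586.

\bibitem{BHIT} T.~Br\"ustle, S.~Hermes, K.~Igusa and G.~Todorov,
\emph{Semi-invariant pictures and two conjectures on maximal green
sequences}, J. Algebra \textbf{473} (2017), 80--109.

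\bibitem{BM} E.~Bucher and J.~Machacek, \emph{Reddening sequences for Banff
quivers and the class $\mathcal{P}$}, SIGMA \textbf{16} (2020), Paper 049.

\bibitem{CKQ} P.~Cao, B.~Keller and F.~Qin, \emph{The valuation pairing on an
upper cluster algebra}, J. Reine Angew. Math. \textbf{806} (2024), 71--114.

\bibitem{CaoLi1} P.~Cao and F.~Li, \emph{Uniform column sign-coherence and
the existence of maximal green sequences}, J. Algebraic Combin. \textbf{50}
(2019), 403--417.

\bibitem{CaoLi2} P.~Cao and F.~Li, \emph{The enough $g$-pairs property and
denominator vectors of cluster algebras}, Math. Ann. \textbf{377} (2020),
1547--1572.

\bibitem{CKLP} G.~Cerulli Irelli, B.~Keller, D.~Labardini-Fragoso and
P.-G.~Plamondon, \emph{Linear independence of cluster monomials for
skew-symmetric cluster algebras}, Compos. Math. \textbf{149} (2013),
1753--1764.

\bibitem{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with
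potentials and their representations II: applications to cluster algebras},
J. Amer. Math. Soc. \textbf{23} (2010), 749--790.

\bibitem{EN} T.~J.~Ervin and S.~Neville, \emph{Mutation cycles from reddening
sequences}, arXiv:2504.06573.

\bibitem{FN} S.~Fomin and S.~Neville, \emph{Long mutation cycles},
arXiv:2304.11505.

\bibitem{FZ1} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I:
foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem{FZ4} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV:
coefficients}, Compos. Math. \textbf{143} (2007), 112--164.

\bibitem{FG} C.~Fu and S.~Geng, \emph{On maximal green sequence for quivers
arising from weighted projective lines}, arXiv preprint, June 2021.

\bibitem{GSV} M.~Gekhtman, M.~Shapiro and A.~Vainshtein, \emph{On the
properties of the exchange graph of a cluster algebra}, Math. Res. Lett.
\textbf{15} (2008), 321--330.

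\bibitem{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich,
\emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31}
(2018), 497--608.

\bibitem{Keller11} B.~Keller, \emph{On cluster theory and quantum dilogarithm
identities}, in: Representations of algebras and related topics, Eur. Math.
Soc., 2011, 85--116.

\bibitem{Keller19} B.~Keller, \emph{A survey on maximal green sequences},
with an appendix by L.~Demonet, arXiv:1904.09247.

\bibitem{LM} J.~W.~Lawson and M.~R.~Mills, \emph{Properties of minimal
mutation-infinite quivers}, J. Combin. Theory Ser. A \textbf{155} (2018),
122--156.

\bibitem{LS} K.~Lee and R.~Schiffler, \emph{Positivity for cluster algebras},
Ann. of Math. \textbf{182} (2015), 73--125.

\bibitem{Mills} M.~R.~Mills, \emph{Maximal green sequences for quivers of
finite mutation type}, Adv. Math. \textbf{319} (2017), 182--210.

\bibitem{Muller13} G.~Muller, \emph{Locally acyclic cluster algebras}, Adv.
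Math. \textbf{233} (2013), 207--247.

\bibitem{Muller} G.~Muller, \emph{The existence of a maximal green sequence
is not invariant under quiver mutation}, Electron. J. Combin. \textbf{23}
(2016), Paper 2.47.

\bibitem{NZ} T.~Nakanishi and A.~Zelevinsky, \emph{On tropical dualities in
cluster algebras}, Contemp. Math. \textbf{565} (2012), 217--226.

\bibitem{Neville} S.~Neville, \emph{Mutation-acyclic quivers are totally
proper}, arXiv:2409.17832.

\bibitem{Serre} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{Seven} A.~I.~Seven, \emph{Maximal green sequences of
skew-symmetrizable $3\times3$ matrices}, Linear Algebra Appl. \textbf{440}
(2014), 125--130.

\bibitem{Warkentin} M.~Warkentin, \emph{Exchange graphs via quiver mutation},
Ph.D. thesis, Technische Universit\"at Chemnitz, 2014.

\bibitem{Yakimov} M.~Yakimov, \emph{Maximal green sequences for quantum and
Poisson CGL extensions}, arXiv:2603.14376.

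\end{thebibliography}

\end{document}
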